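# Sharp existence and stability boundaries for solitons pinned to a narrow PT-symmetric dipole

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider solitons in a Kerr medium containing a parity-time (PT) symmetric gain-loss dipole of strength γ and an attractive well of strength ε₀, both of small width *a*. For a broad class of profiles, we prove that the dipole acts as a repulsive point potential of strength ∝ γ²/a. This effect is missing in the known solutions for the ideal δ′ dipole, which are therefore not the zero-width limit of the model. For the Lorentzian profile and self-focusing nonlinearity, the pinned solitons are spectrally stable exactly up to γ_cr = (πaε₀)^{1/2} + O(a). Solitons survive up to the much larger value γ_max ≃ (πaε₀/2)^{1/3}, where two solutions approach each other by a square-root law. With self-defocusing, the soliton is unique and stable whenever it exists, and its cutoff is found explicitly. A stability criterion is obtained for nonlinear pinning potentials too.

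## I. Introduction

Optical waveguides with balanced gain and loss support continuous families of solitons [1]. These systems are not Hamiltonian, and their stability boundaries are usually found numerically [2]. Point-like gain and loss are attractive in this context because they make the stationary problem tractable. Examples are the double-δ models [3,4] and the PT dipole, iγδ′(x), of Mayteevarunyoo, Malomed and Reoksabutr [5]. The dipole was later applied to soliton scattering [6] and to higher nonlinearity powers [7].

The analytical solitons of Ref. [5] exist at all γ, and in a uniformly nonlinear medium their intensity does not depend on γ. Computations in the same work, with a dipole of finite width *a*, gave a different picture. Under self-focusing (SF), the soliton develops two peaks and loses stability at a critical γ. At a second critical value it disappears, which was conjectured to be a merger with an undetected branch. Under self-defocusing (SDF), it stays stable while its existence range shrinks. To our knowledge, none of these boundaries has been derived.

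The objective of this work is to derive them rigorously for small *a*. The mechanism is that the power flowing from the gain to the loss carries kinetic energy ∝ γ²/a. Its counterpart for real linear dipoles is known from Šeba [8]; see also Ref. [9]. The limit problem is a conservative impurity model, whose stability properties are known [10–12]. They do not by themselves decide the present question, because gain and loss can push eigenvalues off the continuous spectrum. Excluding this is complicated by a resonance at the edge of the continuum, which occurs right at the stability boundary, and by the x⁻² tail of the Lorentzian. The same tail sets the existence boundary, which lies outside the range of the impurity model.

Section II presents the solitons and their limit spectrum. Section III treats stability and existence at finite width, and Section IV concludes.

## II. The model and analytical solutions

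### A. The basic model

The propagation equation is [5]

$$
iu_z=-\tfrac12u_{xx}-(\varepsilon_0+\varepsilon_2|u|^2)\delta_a u+i\gamma\delta_a'u-\sigma|u|^2u,\qquad \delta_a(x)=a^{-1}\rho(x/a),\tag{1}
$$

with ε₀, γ ≥ 0 and σ = ±1 or 0. The profile ρ is even, continuously differentiable and nonincreasing at x > 0, with ∫ρ = 1 and |ρ′| ≤ C(1+|x|)⁻³. Constants C do not depend on *a*, and the symbols O, o refer to a → 0. We define

$$
g=2\gamma\delta_a,\qquad Q=\int_0^\infty g^2dx=\frac{\beta\gamma^2}{a},\qquad \beta=2\int\rho^2dx .\tag{2}
$$

The Lorentzian of Ref. [5], ρ = 1/[π(1+x²)], has β = 1/π.

Stationary states $u=e^{ikz}U(x)$, with κ ≡ √(2k) > 0, obey

$$
U''=\left[\kappa^2-2\varepsilon_0\delta_a-2(\sigma+\varepsilon_2\delta_a)|U|^2+ig'\right]U .\tag{3}
$$

A soliton is any nonzero solution in the Sobolev space H¹. It is PT-symmetric if $U^*(-x)=U(x)$ after removal of a constant phase.

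### B. Solitons pinned to the narrow dipole

Put $U=\sqrt A\,e^{i\varphi}f$, where f(0) = 1 and $\varphi=\int_0^xg$, so that |φ| ≤ γ. This is a form of the quasi-derivative substitution [13]. It turns Eq. (3) into

$$
-(e^{2i\varphi}f')'+e^{2i\varphi}\left[\kappa^2+g^2-2\varepsilon_0\delta_a-2A(\sigma+\varepsilon_2\delta_a)|f|^2\right]f=0 .\tag{4}
$$

Let a → 0 with λ ≡ γ/√a bounded. Then φ → 0 and g² → 2Qδ, which leaves a real δ well of strength ε₀ − Q. Its soliton has κ = κ₀ and

$$
f_0=\frac1{\cosh\kappa_0x+t\sinh\kappa_0|x|},\qquad h=\varepsilon_0-Q+\varepsilon_2A,\qquad \kappa_0^2=h^2+\sigma A,\qquad t=\frac h{\kappa_0}.\tag{5}
$$

We call (A, λ), with A ≥ 0, *admissible* if κ₀ > 0 and t > −1. The value A = 0 is the linear limit. The profile f₀ has one peak for t ≥ 0 and two peaks for t < 0.

*On any compact admissible set, and for small a, Eq. (4) has a PT-symmetric solution with*

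$$
\|f-f_0\|_{H^1}+|\kappa-\kappa_0|=O(\sqrt a).\tag{6}
$$

*The same estimate holds for derivatives in A and λ. In a fixed neighborhood of (f₀, κ₀), the solution is unique among PT-symmetric ones, and among all solutions if t ≠ 0.*

To prove this, regard the left side of Eq. (4) as a map of (f, κ) into H⁻¹. Since $|F(x)-F(0)|\le|x|^{1/2}\|F'\|_2$, both δ_a − δ and g² − 2Qδ are O(√a) in H⁻¹. As H¹ is an algebra and φ = O(√a), the map and its derivatives are within O(√a) of their limits.

The derivative of the limit map is

$$
(v+iw,\dot\kappa)\mapsto L_+v+2\kappa_0\dot\kappa f_0+iL_-w,\qquad v(0)=w(0)=0,
$$

$$
L_-=-\partial_x^2+\kappa_0^2-2\sigma Af_0^2-2h\delta,\qquad L_+=L_--4A(\sigma+\varepsilon_2\delta)f_0^2 .
$$

It is Fredholm, with index zero in the PT-symmetric class (v even, w odd). Consider its kernel.

- Since L₋f₀ = 0 and f₀ > 0, we have L₋ ≥ 0 with kernel spanned by f₀. Hence w = 0.
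- An even v has v(0) = v′(0±) = 0. Multiplying its equation by f₀′, which solves L₊f₀′ = 0 at x > 0, and integrating over x > 0 gives $\dot\kappa=0$. Then v = 0.
- An odd v is proportional to f₀′ at x > 0, so it vanishes if t ≠ 0.

The implicit function theorem gives existence and Eq. (6). Local uniqueness follows because the derivative is bounded below.

### C. The spectrum of perturbations in the limit a → 0

Substituting $u=e^{ikz}[U+pe^{-i\omega z/2}+r^*e^{i\omega^*z/2}]$ in Eq. (1) and linearizing gives $\mathcal L\Psi=\omega\Psi$ for Ψ = (p, r)ᵀ. Here τ = diag(1, −1) and

$$
\mathcal L=\tau(-\partial_x^2+\kappa^2+V),\quad V=K+ig'\tau,\quad K=-2\varepsilon_0\delta_a-2(\sigma+\varepsilon_2\delta_a)\begin{pmatrix}2|U|^2&U^2\\U^{*2}&2|U|^2\end{pmatrix}.\tag{7}
$$

The continuum consists of real ω with |ω| ≥ κ². Stability means below that the whole spectrum is real. The maps $(p,r)\to(r^*,p^*)$ and $\Psi(x)\to\Psi^*(-x)$ make the spectrum symmetric about both axes, multiplicities included. We write

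$$
\Omega=\omega/\kappa^2,\qquad \mu=\sqrt{1-\Omega},\qquad \nu=\sqrt{1+\Omega},\qquad s=\mu+\nu,\qquad \eta=\varepsilon_2A/\kappa_0,
$$

with Re μ, Re ν ≥ 0. Then Re s > 0 and

$$
\Omega^2=\tfrac14s^2(4-s^2).\tag{8}
$$

The gap corresponds to √2 < s ≤ 2, its edges to s = √2, and imaginary Ω to s > 2. The interior of the continuum has nonreal s.

Now take the limit operator $\mathcal L_0$. At y = κ₀x > 0, the function T = −f₀′/(κ₀f₀) satisfies dT/dy = 1 − T² = σAf₀²/κ₀², with T(0) = t and T(∞) = 1. Substitution shows that the eigenvalue equation is solved by Kaup's functions [14],

$$
\Psi_\mu=e^{-\mu y}\begin{pmatrix}(\mu+T)^2\\T^2-1\end{pmatrix},\qquad \Psi_\nu=e^{-\nu y}\begin{pmatrix}T^2-1\\(\nu+T)^2\end{pmatrix}.\tag{9}
$$

Odd modes obey Ψ(0) = 0. Even modes obey $\Psi_y+t\Psi+\eta(p+r)(1,1)^T=0$ at y = 0+. With S = 1 − t² and $m_\mu=(\mu+t)^2-S$, the left side of the even condition takes on the functions (9) the values

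$$
\begin{pmatrix}(\mu+t)(S+\Omega)+\eta m_\mu\\(\mu+t)S+\eta m_\mu\end{pmatrix},\qquad\begin{pmatrix}(\nu+t)S+\eta m_\nu\\(\nu+t)(S-\Omega)+\eta m_\nu\end{pmatrix}.
$$

Using (μ+t)(ν+t) + S = s(s+2t)/2 and (ν−μ)s = 2Ω, we obtain the two determinants

$$
D_{\rm odd}=\tfrac14s(s+2t)(s^2+2ts+4t^2-4),\tag{10}
$$

$$
D_{\rm even}=-\tfrac12\Omega^2\left[s^2+2(t-\eta)s+2t^2-2-4\eta t\right].\tag{11}
$$

We need five properties of this spectrum.

(i) *All roots with Re s > 0 are real.* The quadratics have roots $-t\pm\sqrt{4-3t^2}$ and $\eta-t\pm\sqrt{(t+\eta)^2+2-2t^2}$. These can be nonreal only if t > 1 and, in the second case, η < t. Their real parts are then negative. In particular, neither determinant vanishes inside the continuum.

(ii) *There is one unstable odd mode if t < 0, one unstable even mode if 2η > 1+t, and no others.* At s = 2 the quadratics equal 4t(1+t) and 2(1+t)(1+t−2η). A negative value gives exactly one root above 2. If the value is nonnegative, the vertex lies at s < 1, so there is no such root.

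(iii) *The determinants share a root in √2 ≤ s < 2 only on the curve*

$$
\eta=\frac{1-t^2}{t+\sqrt{4-3t^2}},\qquad0<t\le\frac{\sqrt{10}-\sqrt2}4 .\tag{12}
$$

Indeed, at s = −2t > 0 the quadratic in Eq. (11) equals 2t² − 2 ≠ 0, while subtracting the two quadratics gives Eq. (12). This curve requires σ = +1 and ε₂ > 0.

(iv) *Nonzero eigenvalues are algebraically simple in each parity.* For Re Ω ≥ 0 and Ω ≠ 0 we have ν + t ≠ 0, so Ψ_ν alone satisfies neither boundary condition. Each parity thus has at most one solution, which contains Ψ_μ; this holds at the edge Ω = 1 too. Next, $\mathcal L_0$ is symmetric for the bilinear form $\int\Psi^T\tau\Phi$. In terms of v = p + r and w = p − r, the equations are L₊v = ωw and L₋w = ωv. As ω² is real, w may be taken real. Then $\omega\int\Psi^T\tau\Psi=\int wL_-w>0$, which excludes a Jordan chain.

(v) *If t ≠ 0 and 2η ≠ 1+t, the eigenvalue 0 has algebraic multiplicity two.* Let $v_A=f_0+2A\partial_Af_0$. Then L₊v_A is a multiple of f₀, so (v, w) = (0, f₀) and (v_A, 0) span an invariant plane of generalized null vectors. This plane contains the kernel, by the argument of Sec. II B applied to v − v(0)v_A. The bilinear form is nondegenerate on it, because the power P = 2A/(κ₀+h) satisfies

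$$
\int v_Af_0\,dx=\partial_AP=\frac{1+t-2\eta}{\kappa_0(1+t)} .
$$

The plane therefore has an invariant complement with no null vectors.

## III. Results for the regularized model

### A. The spectrum at finite width

*Take a compact admissible set which avoids t = 0, 2η = 1+t and the curve (12). For small a, the number of eigenvalues of $\mathcal L$ with Im ω > 0 is the same as in (ii). In particular, the soliton is stable if and only if*

$$
t>0\quad\text{and}\quad2\eta<1+t .\tag{13}
$$

The proof has four steps.

*1. Isolated eigenvalues.* With $E=e^{i\varphi\tau}$, we have

$$
E\tau(\mathcal L-\omega)E=-\partial_xE^2\partial_x+E^2(\kappa^2+g^2-\omega\tau)+EKE .
$$

As in Sec. II B, this operator from H¹ to H⁻¹ converges at the rate √a, together with its derivatives in A and λ. The resolvent of $\mathcal L$ thus converges in the same way on compact sets away from the spectrum of $\mathcal L_0$. Total multiplicities near isolated eigenvalues are preserved [15].

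A simple real eigenvalue stays real by the symmetry ω → ω*, and an unstable one stays unstable. The double zero stays at zero, since the phase shift and the derivative in A supply two generalized null vectors at every *a*. It remains to show that nonreal eigenvalues cannot escape to infinity or approach the continuum.

*2. Large eigenvalues.* Let Λ = κ diag(μ, ν). The function χ = E⁻¹Ψ obeys

$$
-\chi''+\Lambda^2\chi=2ig\tau\chi'-B\chi,\qquad B=g^2+E^{-1}KE,\qquad\|B\|_1\le C .\tag{14}
$$

Let F be the L¹ norm of the right side. The Green's function $(2\Lambda)^{-1}e^{-\Lambda|x|}$ gives $\|\chi'\|_\infty\le F/2$ and $\|\chi\|_\infty\le F/(2\kappa\min(|\mu|,|\nu|))$. Also $F\le4\gamma\|\chi'\|_\infty+\|B\|_1\|\chi\|_\infty$. For γ ≤ 1/4 it follows that κ min(|μ|, |ν|) ≤ ‖B‖₁. Nonreal eigenvalues are therefore uniformly bounded.

*3. The interior of the continuum.* Suppose that, along a sequence a → 0, the parameters, μ and ν converge, and nonreal eigenvalues Ω tend to Ω₀ ≥ 1. The other half-line follows by symmetry.

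By Eqs. (3) and (6), (|U|²)″ ≥ κ²|U|² outside a fixed interval, so U decays exponentially, uniformly in *a*. Thus there is a fixed x₀ such that

$$
\|V\|\le\frac1{8x^2},\qquad\|V+2\varepsilon_0\delta_a\|\le\frac C{|x|^3}\qquad(|x|\ge x_0).\tag{15}
$$

At x ≥ x₀, consider the equation

$$
Z(x)=-\int_x^\infty e^{-\Lambda(x'-x)}\left[V-Z^2\right](x')\,e^{-\Lambda(x'-x)}dx' .\tag{16}
$$

Its right side is a contraction, with constant 1/2, on the ball ‖Z(x)‖ ≤ 1/(4x). For any solution Ψ, the vector ζ = Ψ′ − (Z−Λ)Ψ obeys ζ′ = (Λ−Z)ζ, so it grows exponentially unless it vanishes. An eigenfunction therefore satisfies

$$
\Psi'=(Z-\Lambda)\Psi,\tag{17}
$$

and a mirror relation at x ≤ −x₀. By dominated convergence, Z tends pointwise to the solution of Eq. (16) for the limit problem. In that problem Eq. (17) describes the span of the functions (9). This is clear for Re μ > 0, and extends to Re μ = 0 by continuity.

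Normalize |Ψ(x₀)| = 1. By Gronwall's inequality for Eq. (14), χ and χ′ are locally bounded. A subsequence of Ψ then converges locally uniformly to a nonzero solution Ψ₀ of the limit problem, built from the functions (9) on both sides. One of the determinants must vanish, so Ω₀ = 1 by (i).

*4. The edge.* By (iii) and (iv), Ψ₀ is unique up to a factor and has definite parity. We normalize it so that Ψ₀ → (1, 0)ᵀ as x → +∞.

Since ω* is an eigenvalue too, the Fredholm alternative gives a nonzero decaying Φ with (−∂ₓ² + κ² + V†)Φ = ωτΦ. Integration by parts and ω ≠ ω* yield

$$
\int\Phi^\dagger\tau\Psi\,dx=0 .\tag{18}
$$

Step 3 applies to Φ as well, with the sign of g reversed in Eq. (14). We may thus normalize Ψ and Φ so that both converge to Ψ₀.

Let Z_d be the diagonal solution of Eq. (16) with V replaced by −2ε₀δ_a. Iterating Eq. (16) and using Eq. (15) gives ‖Z − Z_d‖ ≤ C/x². For x ≥ Y ≥ x₀ write

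$$
\Psi=\xi(x)\exp\int_Y^x(Z_{d,11}-\kappa\mu)\,dx' .
$$

Then ξ′ = [diag(0, α) + Z − Z_d]ξ, where α = κ(μ−ν) + O(1/x). Since μ → 0 and ν → √2, we have Re α ≤ 0 for large Y. It follows that |ξ₁(x) − ξ₁(Y)| and |ξ₂(x)| − |ξ₂(Y)| are at most C|ξ(Y)|/Y.

Choose Y large and then *a* small. The vector ξ stays within 1/10 of (1, 0)ᵀ for all x ≥ Y. The same holds for Φ, *with the same exponential factor*. Hence Re Φ†τΨ > 0 at x ≥ Y, and likewise at x ≤ −Y. The integral over [−Y, Y] tends to $\int_{-Y}^Y\Psi_0^\dagger\tau\Psi_0$, which differs from 2Y by a bounded amount and is positive. This contradicts Eq. (18) and completes the proof.

Steps 2–4 did not use the condition t ≠ 0.

### B. The self-focusing uniform nonlinearity (σ = +1, ε₂ = 0): the stability boundary

Fix k, ε₀ > 0 and a small margin d > 0. Since ∂κ²/∂A = 1 + O(√a), the family (6) contains a soliton with the given k whenever |ε₀ − Q| ≤ κ − d. It has t = (ε₀−Q)/κ + O(√a), and its power is

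$$
P=2\left(\sqrt{2k}-\varepsilon_0+\beta\gamma^2/a\right)+O(\sqrt a).\tag{19}
$$

The result of Ref. [5] is recovered only for γ² ≪ a.

*For small a, this soliton is stable if and only if γ ≤ γ_cr, where*

$$
\gamma_{\rm cr}=\sqrt{a\varepsilon_0/\beta}+O(a).\tag{20}
$$

*At γ > γ_cr it has exactly one unstable eigenvalue, which is purely imaginary.*

Away from t = 0 this follows from Sec. III A. Near t = 0, the same proof confines nonreal eigenvalues to a small disk about the origin. There $\mathcal L_0$ has the double zero and the odd pair

$$
s=\sqrt{4-3t^2}-t,\qquad\Omega^2=4t+O(t^2).\tag{21}
$$

The spectral projector Π of the disk thus has rank four, also at t = 0 by continuity.

For $\mathcal L$, two of these four eigenvalues vanish. The symmetries force the other two to be ±ω_a, with $\omega_a^2=\frac12{\rm Tr}(\mathcal L^2\Pi)$ real. By Step 1, ω_a² and its derivative in λ differ from their limits by O(√a). According to Eq. (21), the limit has a simple zero at Q = ε₀. Hence ω_a² changes sign exactly once, at Q = ε₀ + O(√a), which is Eq. (20).

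The onset of instability thus coincides with the splitting of the peak of f₀. At fixed t < 0, the growth rate tends to $(k/2)s\sqrt{s^2-4}$, with s given by Eq. (21). For a = 0.02 and ε₀ = 1, the leading term of Eq. (20) gives γ_cr = 0.251. The value computed in Ref. [5] is about 0.24.

### C. The self-focusing uniform nonlinearity: the existence boundary

The family (5) ends at Q = ε₀ + κ, but Lorentzian dipoles support solitons far beyond this point. Define

$$
c=\frac{\varepsilon_0}{2\gamma},\qquad\gamma_{\max}=\left(\frac{a\varepsilon_0}{2\beta}\right)^{1/3},\qquad\text{so that}\quad\frac Qc=\left(\frac\gamma{\gamma_{\max}}\right)^3 .\tag{22}
$$

*Fix k, ε₀ > 0, Γ > 0 and a small d > 0. For small a:*

*(a) There are no solitons, symmetric or not, at (1+d)γ_max ≤ γ ≤ Γ.*

*Assume also that κ > ε₀ and that |ρ′(x)| ≥ x⁻ᵐ at large x for some m, as is true for the Lorentzian. Then:*

*(b) A PT-symmetric soliton exists at every 0 < γ ≤ (1−d)γ_max.*

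*(c) At dγ_max ≤ γ ≤ (1−d)γ_max there are at least two, whose phase gradients at x = √a are*

$$
\Theta_\mp=c\left[1\mp\sqrt{1-(\gamma/\gamma_{\max})^6}+o(1)\right].\tag{23}
$$

*An almost conserved quantity.* Let U be a nonzero solution decaying at +∞. Put I = |U|², J = Im(U*U′) and

$$
G=|U'|^2-\kappa^2I+I^2+2cgI-2(c+g)J .
$$

This expression is modeled on the first integral for Wadati potentials [16,17]. Since cg = ε₀δ_a, Eq. (3) gives J′ = g′I and G′ = −2gg′I. At x ≥ 0, therefore,

$$
J=\int_x^\infty|g'|I\,dx',\qquad-2gJ\le G\le0 .\tag{24}
$$

At a zero of U we would have |U′|² = G ≤ 0, so U has no zeros. At the point where I attains its maximum over [x, ∞), we have J ≤ gI, and G ≤ 0 then gives

$$
I(x)\le\kappa^2+2g^2(x).\tag{25}
$$

Writing U′/U = R + iΘ, with Θ ≥ 0, we cast Eq. (24) in the form

$$
0\le R^2+\Theta^2-2c\Theta+I-\kappa^2+2cg\le2g\Theta .\tag{26}
$$

For a soliton, Eqs. (25) and (26) hold at x < 0 too, as is seen by considering $U^*(-x)$.

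Set X = √a. At |x| ≥ X we have g ≤ Cγ, cg ≤ C, |g′| ≤ Cγ/√a and I ≤ C. Equation (26) implies R² + (Θ−c−g)² ≤ κ² + c² + g². Hence |R| ≤ c + C and Θ ≤ 2c + C in this region.

*Proof of (a).* Here cX → 0, so |U′(X)|X = o(|U(X)|). We use Taylor's formula,

$$
U(x)=U(X)-U'(X)(X-x)+\int_x^X(x'-x)U''dx' ,
$$

and the identity $\int_0^\infty x|g'|dx=\gamma$. The other terms of Eq. (3) add only o(1) to this weighted integral as long as I stays bounded. Gronwall's inequality then bounds I on [0, X], and likewise on [−X, 0], by a constant depending on Γ.

Let M be the maximum of I on [−X, X]. Multiplying Eq. (3) by U* and integrating the real part gives

$$
\int_{-X}^X|U'|^2dx\le\left[|R(X)|+|R(-X)|+2\varepsilon_0+o(1)\right]M .
$$

By the Cauchy–Schwarz inequality, I = M[1+o(1)] on this interval. Equation (24) now gives J ≥ [g − g(X)]M[1+o(1)]. Since |U′|² ≥ J²/I,

$$
\int_{-X}^X|U'|^2dx\ge2QM\,[1+o(1)].\tag{27}
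$$

Combining the two estimates, we find

$$
Q\,[1+o(1)]\le\max|R(\pm X)|+\varepsilon_0+o(1)\le c+C .\tag{28}
$$

This is impossible when γ ≥ (1+d)γ_max, because then Q ≥ (1+d)³c and Q → ∞.

*Proof of (b).* We use shooting. For each b > 0, the standard Volterra construction gives a solution $U_b\simeq be^{-\kappa x}$ at x → +∞, continuous in b. By the bounds above, it extends to x = 0 without zeros. If R(0) = 0, we make U(0) real by a phase shift, and $U(-x)=U^*(x)$ continues the solution to a soliton. It thus suffices to show that R(0) changes sign.

The function n = U′/U − ig obeys

$$
n'=\kappa^2-2I-2\varepsilon_0\delta_a+g^2-n^2-2ign .\tag{29}
$$

Let N = 1 + Q + |n(X)|, and suppose that NX → 0. As long as |n| ≤ CN on [0, X], the intensity stays bounded. The terms of Eq. (29) other than g² − 2ε₀δ_a then integrate to O(XN² + γN) = o(N). The bound on n therefore persists down to x = 0, and

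$$
R(0)=R(X)+\varepsilon_0-Q+o(N).\tag{30}
$$

The supposition will hold in each use below, since Q = O(a^{−1/3}).

As b → 0, the intensity vanishes uniformly. Also $\int_X^\infty(g+g^2+\delta_a)dx=o(1)$. Integrating Eq. (29) from infinity gives n = −κ + o(1) at x ≥ X. So, for small b,

$$
R(0)=\varepsilon_0-\kappa-Q+o(1+Q)<0 .
$$

Next we show that, at fixed *a* and γ, Θ exceeds 2c somewhere in x ≥ X for some b. Suppose not, and choose x₁ ≥ X with 2cg(x₁) ≤ κ²/4. By Eq. (26), |R| ≥ κ/2 wherever x ≥ x₁ and I ≤ κ²/2. Take $b=2\kappa e^{\kappa L}$ with L → ∞. Then U_b(L+x) → κ sech κx locally, together with its derivative. At x = L − 2/κ we thus have I < κ²/2 and R > 0, and R ≥ κ/2 persists down to x₁. Consequently I(x₁) is exponentially small in L. But J(x₁) ≥ const·L⁻ᵐ by Eq. (24), so Θ(x₁) = J/I → ∞, a contradiction.

For fixed θ in [1, 2), there is therefore a least b = b_θ at which the maximum of Θ over x ≥ X equals θc. At a maximum point, Eq. (26) gives R² = θ(2−θ)c² + O(1). Further, Θ′ = g′ − 2RΘ, where g′ = o(c²). Hence Θ′ ≠ 0, and the maximum must be at x = X, with Θ′ < 0. Thus, at b = b_θ,

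$$
\Theta(X)=\theta c,\qquad R(X)=c\left[\sqrt{\theta(2-\theta)}+o(1)\right].\tag{31}
$$

As b increases to b₁, the value R(X) passes from −κ + o(1) to c[1+o(1)]. Since Q ≤ (1−d)³c and c → ∞, it equals (1+d)Q + 1 at some b < b₁. There Θ(X) ≤ c, so Eq. (26) gives cΘ ≤ R² + C, and N = O(1+Q). Equation (30) yields

$$
R(0)=dQ+1+\varepsilon_0+o(1+Q)>0 .
$$

This proves (b), with a soliton for which Θ(X) ≤ c.

*Proof of (c).* Now c = O(a^{−1/3}), so Eq. (30) holds for every b with an error o(c). Choose θ so close to 2 that $\sqrt{\theta(2-\theta)}<d^3/2$. Then R(0) < 0 at b_θ.

Let b′ be the largest b < b_θ with Θ(X) = c. On [b′, b_θ] we have c ≤ Θ(X) ≤ θc, so R(X) cannot vanish and stays positive. At b′, therefore, R(0) = c − Q + o(c) > 0. This gives a second soliton, with Θ(X) ≥ c.

For both solitons, R(X) = Q + o(c) by Eq. (30), and R² + (Θ−c)² = c² + O(1) at x = X by Eq. (26). Equation (23) follows.

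The second solution in (c) is a partner of the kind conjectured in Ref. [5]. Part (a) shows that, at fixed γ > 0 and k, there is no soliton at all once *a* is small enough.

The tail condition in (b) cannot be dropped. If ρ has compact support, then Θ = 0 and |R| ≤ κ at |x| ≥ X. The derivation of the first inequality in Eq. (28) then applies at every γ ≤ Γ and gives Q ≤ ε₀ + κ + o(1). In that case the end of the family (5) is the true existence boundary.

### D. The self-defocusing nonlinearity (σ = −1, ε₂ = 0)

*Fix k, ε₀ > 0 and d > 0. For small a and every γ ≥ 0, there is at most one soliton up to a phase, and it is PT-symmetric and stable. It exists if κ ≤ ε₀ − Q − d, and does not exist if κ ≥ ε₀ − Q + d.*

Existence follows from Sec. II B, since ∂κ²/∂A = −1 + O(√a). For the other claims, note that any soliton satisfies

$$
\int\left(|U'|^2+\kappa^2I+2I^2\right)dx=2\varepsilon_0\int\delta_aI\,dx .\tag{32}
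$$

Let M = max I. Then ‖U′‖₂² ≤ 2ε₀M, so |U(x) − U(x′)|² ≤ 2ε₀M|x − x′|. This keeps I ≥ M/4 on an interval of length 1/(4ε₀), and Eq. (32) gives M ≤ 64ε₀². It also gives ∫δ_aI = I(0) + O(√a M).

The left side of Eq. (32) is at least 2κM, so I(0) ≥ [κ/ε₀ − o(1)]M. Hence I = I(0)[1+o(1)] on [−X, X]. The formula for J in Eq. (24) does not depend on σ, so Eq. (27) holds with I(0) in place of M. The region |x| > X contributes at least κ[I(X) + I(−X)] to Eq. (32). Altogether,

$$
Q\,[1+o(1)]+\kappa\le\varepsilon_0+o(1),\tag{33}
$$

which proves the nonexistence claim.

Now take any sequence of solitons with a → 0. By the above, Q, A = I(0) and the H¹ norm of f are bounded. Along a subsequence, f converges weakly to a solution of the limit equation with f(0) = 1. Such a solution has zero flux and obeys f′² = κ²f² + Af⁴ on each half-line. It therefore equals f₀, with t ≥ 1.

Multiplying Eq. (4) by f* and integrating shows that ∫(|f′|² + κ²|f|² + 2A|f|⁴) tends to its value at f₀. The convergence is thus strong. By local uniqueness, every soliton at small *a* belongs to the family (6). It is unique because κ is monotone in A, and stable by Eq. (13) with η = 0.

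The cutoff is thus k_max ≃ (ε₀ − βγ²/a)²/2. For ε₀ = 6, γ = 0.3 and a = 0.02, this gives 10.4. Reference [5] computed k_max ≈ 9, while its ideal-dipole solution gives 18.

### E. The nonlinear pinning potential (ε₂ ≠ 0) and the linear host medium (σ = 0)

Criterion (13) covers these cases too. The following statements concern the family (6) and hold up to o(1) shifts of the boundaries.

For σ = +1 and ε₂ < 0, we have η < 0, so stability is decided by the sign of t. It is lost when the central intensity exceeds (ε₀−Q)/|ε₂|.

For σ = −1, ε₀ = 0 and ε₂ > 0, we have η = t + Q/κ₀ ≥ t > 1. All these solitons are unstable, as was observed in Ref. [5], although they satisfy the anti-Vakhitov–Kolokolov condition.

For σ = 0, we have t = 1 and η = 1 − (ε₀−Q)/κ₀. The modes with ε₂ < 0 are stable. Those with ε₂ > 0 become unstable at Q = ε₀, this time against an even perturbation. For a = 0.02 and ε₀ = 1 this means γ = 0.25, compared with 0.28 in Ref. [5].

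## IV. Conclusion

A narrow PT dipole reduces the strength of the pinning well by βγ²/a. This determines the stability boundary (20) in the SF medium and the cutoff (33) in the SDF medium. For profiles with algebraic tails, the SF existence boundary obeys the different law γ_max ∝ a^{1/3}, with two solutions approaching each other according to Eq. (23).

The results hold for sufficiently small *a*, and stability is established in the spectral sense. The a^{1/3} law needs c ≫ κ, so it is not yet quantitative at the values a = 0.02, k = 3 used in Ref. [5]. We have not shown that the merger is a nondegenerate saddle-node bifurcation at fixed *a*, nor determined the stability of the solitons with Q > ε₀ + κ. The neighborhood of the curve (12), where gain and loss couple two modes of equal frequency, also remains open.
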